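\documentclass{amsart}

\newcommand{\qf}[1]{{\langle{#1}\rangle}}
\newcommand{\pf}[1]{{\langle\!\langle{#1}\rangle\!\rangle}}
\newcommand{\fSB}[1]{\mathcal{F}(#1)}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\cp}{\mathcal{P}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Int}{Int}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}

\title[Isotropy and generic splitting]{Isotropy of orthogonal involutions after generic splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

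\begin{abstract}
It is conjectured that an anisotropic orthogonal involution on a central simple algebra $A$ stays anisotropic over the function field of the Severi--Brauer variety of $A$. This is known when the index of $A$ is at most~$2$. We do not settle the conjecture, but we prove three results on algebras of larger index and arbitrary degree. In index~$4$, over any field, the isotropy gained by generic splitting is accounted for by the product of a quadratic form and a fixed decomposable involution. Hence the conjecture holds in index~$4$ when $I^3=0$, and fails by at most one hyperbolic plane when $I^4=0$. In every index, the conjecture holds over function fields of curves over $\mathbb{C}((t_1))\cdots((t_n))$. Finally, an involution stays anisotropic after generic splitting if and only if it becomes an orthogonal summand of an anisotropic totally decomposable involution over a unirational extension.
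\end{abstract}

\maketitle

\section{Introduction}

Let $\sigma$ be an orthogonal involution on a central simple algebra $A$ over a field $F$ of characteristic different from~$2$. The function field $\fSB A$ of the Severi--Brauer variety splits $A$, and so turns $\sigma$ into a similarity class of quadratic forms. Qu\'eguiner-Mathieu and Tignol \cite{QT} showed that this class determines neither the isomorphism class of $\sigma$ nor whether $\sigma$ is totally decomposable. It does detect hyperbolicity, by a theorem of Karpenko \cite{Khyp}. The main question that remains concerns isotropy, and a positive answer is expected.

\begin{question}\label{q:iso}
Suppose $\sigma$ is anisotropic. Is $\sigma_{\fSB A}$ anisotropic?
\end{question}

By another theorem of Karpenko \cite{Kiso}, it is equivalent to ask whether $\sigma$ stays anisotropic over all odd-degree extensions of $F$, as a quadratic form does by Springer's theorem. Parimala, Sridharan and Suresh \cite{PSS} gave a positive answer in index~$2$; other proofs are in \cite{QTnew} and \cite{Nquat}. Black and Qu\'eguiner-Mathieu \cite{BQ} treated some algebras of small degree, including degree~$12$. Wu \cite{Wu} treated function fields of $p$-adic curves. Nokhodkar \cite{Ngal} recently proved that anisotropy is preserved by odd-degree \emph{Galois} extensions.

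Question~\ref{q:iso} is not answered here in general, nor in index~$4$ over an arbitrary field. The partial results we obtain are stated in \S\ref{sec:synopsis}.

In Section~\ref{sec:index4} we study index~$4$. An isotropic subspace over the function field of a conic defines a B\'ezoutian form, and for a biquaternion algebra this form comes from a quadratic form over $F$. It is the only obstruction to descending isotropy. Vector bundles on conics were used for similar purposes by Merkurjev and Tignol \cite{MT}, and involutions that become hyperbolic over a conic were studied in \cite{QTconic}.

In Section~\ref{sec:envelope} we relate Question~\ref{q:iso} to total decomposability. The key lemma there, and its proof, are adapted from Hoffmann's work on the separation theorem \cite{H}. In Section~\ref{sec:curves} we follow Wu's strategy, with the local--global principle of Gille and Parimala \cite{GP} in place of his, to reach fields that carry division algebras of arbitrarily large index.

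\subsection{Notations}

Fields have characteristic different from~$2$. We follow \cite{KMRT} for algebras with involution and \cite{Lam} for quadratic forms. We write $\pf{a_1,\dots,a_n}=\qf{1,-a_1}\cdots\qf{1,-a_n}$, and $I^nF$ is the $n$-th power of the fundamental ideal of the Witt ring of $F$. Conjugation in a quaternion algebra is denoted by $x\mapsto\overline x$.

Let $D$ be the division algebra Brauer-equivalent to $A$, and let $\gamma$ be an orthogonal involution on $D$. Then $(A,\sigma)=\Ad(h)$ for a nonsingular hermitian form $h$ on a right $D$-vector space $V$. Our convention is $h(vd,wd')=\gamma(d)h(v,w)d'$. We write $\rk h=\dim_DV$, and $i(h)$ for the Witt index of $h$. Over $\fSB D$, the form $h$ corresponds to a quadratic form $q_h$, defined up to a scalar. Since $\fSB A$ is purely transcendental over $\fSB D$, the two fields play the same role for questions of isotropy.

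We call $h$ \emph{totally decomposable} if $\Ad(h)$ is a tensor product of quaternion algebras with involution. An extension $K/F$ is \emph{unirational} if $K$ lies in a finitely generated purely transcendental extension of $F$. Such an extension preserves Schur indices and anisotropy.

\subsection{Known results}\label{sec:known}

We use the following theorems on orthogonal involutions.
\begin{enumerate}
\item[(K1)] If $\sigma_{\fSB A}$ is hyperbolic, then $\sigma$ is hyperbolic \cite{Khyp}.
\item[(K2)] The involution $\sigma_{\fSB A}$ is isotropic if and only if $\sigma$ is isotropic over some odd-degree extension of $F$ \cite{Kiso}.
\item[(K3)] If $\ind A\leq2$ and $\sigma$ is anisotropic, then $\sigma$ stays anisotropic over every odd-degree extension of $F$ \cite{PSS}.
\item[(K4)] A totally decomposable orthogonal involution on a split algebra is adjoint to a Pfister form \cite{Becher}.
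\end{enumerate}
The algebra $D$ stays division over odd-degree extensions. We set
\[
j(h)=\max\{\,i(h_L)\mid [L:F]\text{ is odd}\,\}.
\]
Choose $L$ with $i(h_L)=j(h)$. By (K2), the anisotropic part of $h_L$ stays anisotropic over $\fSB{D_L}$. This field has odd degree over $\fSB D$, so Springer's theorem gives
\[
i(q_h)=j(h)\cdot\deg D.
\]
Thus $j(h)$ counts the hyperbolic planes of $h$ that are visible after generic splitting. Question~\ref{q:iso} asks whether $i(h)=j(h)$ for every $h$.

\subsection{Synopsis of results on Question~\ref{q:iso}}\label{sec:synopsis}

If $\ind A=4$, then $D=Q_1\otimes Q_2$ for some quaternion algebras $Q_1$, $Q_2$, by Albert's theorem \cite[(16.1)]{KMRT}. We may take for $\gamma$ the tensor product of the two conjugations. For a quadratic form $q=\qf{a_1,\dots,a_n}$ over $F$, let $q_D$ be the hermitian form $\qf{a_1,\dots,a_n}$ over $(D,\gamma)$. Its adjoint algebra with involution is $\Ad(q)\otimes(D,\gamma)$.

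\begin{thm}\label{thm:index4}
Let $F$ be any field, and let $(D,\gamma)$ be a biquaternion division algebra with involution as above. Every hermitian form $h$ over $(D,\gamma)$ is Witt-equivalent to $h'\perp q_D$, where $q$ is a quadratic form of even dimension over $F$ and
\[
\rk h'\leq\rk h-2j(h).
\]
\end{thm}

\begin{cor}\label{cor:index4}
Let $h$ be as in Theorem~\ref{thm:index4}, and let $G=\Nrd(Q_1^\times)\cdot\Nrd(Q_2^\times)$.
\begin{enumerate}
\item[(a)] If $G=F^\times$, then $i(h)=j(h)$. In particular, Question~\ref{q:iso} has a positive answer for all algebras of index~$4$ over fields with $I^3F=0$.
\item[(b)] If $I^4F=0$, then $i(h)\geq j(h)-1$.
\item[(c)] Over any field, $i(\pf c\cdot h)\geq2j(h)$ for every $c\in G$.
\end{enumerate}
\end{cor}

Biquaternion division algebras do exist over suitable fields with $I^3F=0$, by Merkurjev's construction \cite{Mu}. The next two theorems hold in every index.

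\begin{thm}\label{thm:envelope}
For a hermitian form $h$ over a division algebra $D$ with orthogonal involution, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $h$ is anisotropic over $\fSB D$;
\item[(ii)] over some unirational extension of $F$, the form $h$ is a subform of an anisotropic totally decomposable form;
\item[(iii)] over some extension of $F$, the form $h$ is a subform of an anisotropic totally decomposable form.
\end{enumerate}
\end{thm}

Question~\ref{q:iso} is therefore equivalent to the hermitian analogue of the fact that every anisotropic quadratic form embeds in an anisotropic Pfister form over a suitable extension.

\begin{thm}\label{thm:curves}
Let $k_0$ be an algebraically closed field of characteristic~$0$, and let $F$ be an extension of transcendence degree at most~$1$ of $k_0((t_1))\cdots((t_n))$. On a central simple algebra of $2$-power index, every anisotropic involution whose field of symmetric central elements is $F$ stays anisotropic over all odd-degree extensions of $F$. In particular, Question~\ref{q:iso} has a positive answer for every algebra over $F$.
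\end{thm}

\section{Generic splitting in index $4$}\label{sec:index4}

We begin with a construction that is valid in any index. It is convenient to replace a hermitian form $h$ on $V$ by the symmetric $F$-bilinear form $b=\Trd\circ h$. This form satisfies
\begin{equation}\label{eq:adj}
b(vd,w)=b\bigl(v,w\gamma(d)\bigr)\qquad(v,w\in V,\ d\in D).
\end{equation}
Conversely, every symmetric bilinear form satisfying \eqref{eq:adj} comes from a unique hermitian form. A $D$-submodule has the same orthogonal for $b$ as for $h$. These facts remain true after scalar extension.

\begin{prop}\label{prop:bezout}
Let $C$ be the conic of a quaternion $F$-algebra $Q$. Let $(V,h)$ be a nonsingular hermitian space over $(D,\gamma)$, and let $N\subset V_{F(C)}$ be a totally isotropic $D_{F(C)}$-submodule. There is a nonsingular hermitian space $(V'',h'')$ over $(D,\gamma)$, possibly zero, with the following properties.
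\begin{enumerate}
\item[(a)] The algebra $Q$ acts on the left of $V''$ by $D$-linear maps, and $h''(xv,w)=h''(v,\overline xw)$ for all $x\in Q$.
\item[(b)] The form $h\perp-h''$ has a totally isotropic $D$-subspace whose dimension over $F$ is at least $\dim_{F(C)}N+\frac12\dim_FV''$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cn\subset V\otimes\co_C$ be the subbundle with generic fiber $N$, and let $r$ be its rank. It is stable under $D$ and totally isotropic for $b=\Trd\circ h$. Let $\cp\subset Q\otimes\co_C$ be the tautological bundle of right ideals. It has rank~$2$, and $Q$ acts on it from the right.

Over a separable closure $F_s$, write $Q_{F_s}=\End S=S\otimes S^\vee$ with $\dim S=2$. Then
\[
C_{F_s}=\mathbb P(S),\qquad H^0(\co(1))=S^\vee,\qquad \cp_{F_s}=\co(-1)\otimes S^\vee.
\]
The bundle $\cn^\vee$ is a quotient of a trivial bundle. Hence $\cn^\vee_{F_s}\simeq\bigoplus_{l=1}^r\co(m_l)$ with all $m_l\geq0$. Put $m=\sum m_l$.

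\smallskip
\emph{Step 1: two linear maps.} Define right $D$-vector spaces
\[
U=H^0(C,\cn^\vee)^\vee,\qquad V'=H^0(C,\cn^\vee\otimes\cp)^\vee.
\]
The algebra $Q$ acts $D$-linearly on the left of $V'$. Over $F_s$ we have $V'_{F_s}=M\otimes S$, where $M=H^0(\cn^\vee(-1))^\vee$ and $Q$ acts through $S$. Therefore
\[
\dim_FU=r+m,\qquad\dim_FV'=2m.
\]
Let $u\colon U\to V$ be dual to the restriction map $V^\vee\to H^0(\cn^\vee)$. Let $u'\colon U\to V'$ be dual to the map $H^0(\cn^\vee\otimes\cp)\to H^0(\cn^\vee)$ induced by $\Trd\colon\cp\to\co_C$. Both maps are $D$-linear. Over $F_s$, the map $u'$ is dual to the multiplication
\[
H^0(\cn^\vee(-1))\otimes H^0(\co(1))\to H^0(\cn^\vee).
\]

\smallskip
\emph{Step 2: the B\'ezoutian.} The bilinear form $u^*b$ on $U$ is an element
\[
g\in H^0(\cn^\vee)\otimes H^0(\cn^\vee)=H^0(C\times C,\cn^\vee\boxtimes\cn^\vee).
\]
Its restriction to the diagonal is the restriction of $b$ to $\cn$, which is zero.

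Choose a nonzero alternating form $\varepsilon\in S^\vee\otimes S^\vee$. Define a rational section $e$ of $\cp\boxtimes\cp$ over $F_s$ by
\[
e([s],[s'])=\frac{s\otimes s'}{\varepsilon(s,s')}\otimes\varepsilon.
\]
It does not depend on the choice of $\varepsilon$ and is invariant under $\mathrm{PGL}(S)$, so it is defined over $F$. Its only pole is a simple pole along the diagonal. It is symmetric under the exchange of the two factors, and $(\Trd\otimes\Trd)(e)=1$. Since $\varepsilon(xs,s')=\varepsilon(s,\overline xs')$, we also have $e\cdot(x\otimes1)=e\cdot(1\otimes\overline x)$ for $x\in Q$.

As $g$ vanishes on the diagonal, the product $b'=g\cdot e$ is a regular section of $(\cn^\vee\otimes\cp)\boxtimes(\cn^\vee\otimes\cp)$. In other words, $b'$ is a bilinear form on $V'$. It is symmetric, and it inherits \eqref{eq:adj} from $g$. The properties of $e$ give
\begin{equation}\label{eq:pull}
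b'(xv,w)=b'(v,\overline xw)\qquad\text{and}\qquad u'^*b'=g=u^*b.
\end{equation}

The radical $R$ of $b'$ is stable under $D$ and $Q$. Let $V''=V'/R$, and let $h''$ be the hermitian form on $V''$ that corresponds to $b'$. It satisfies (a). By \eqref{eq:pull}, the image of the map $U\to V\oplus V''$ induced by $(u,u')$ is totally isotropic for $h\perp-h''$.

\smallskip
\emph{Step 3: the dimension of the image.} Let $U_0$ be the kernel of this map. To bound its dimension, we may extend scalars to $F_s$. Since $R$ is stable under $Q$, it has the form $M_0\otimes S$ for a subspace $M_0\subset M$.

Fix a nonzero $\lambda\in H^0(\co(1))$. For $\xi\in U_0$, consider the linear form $\xi_\lambda\colon\eta\mapsto\xi(\lambda\eta)$ on $H^0(\cn^\vee(-1))$. It lies in $M_0$, because $u'(\xi)\in M_0\otimes S$. Suppose $\xi_\lambda=0$. Then $\xi$ vanishes on $\lambda H^0(\cn^\vee(-1))$. It also vanishes on the image of $V^\vee$, since $u(\xi)=0$. These two subspaces span $H^0(\cn^\vee)$, because $V^\vee$ maps onto the fiber of $\cn^\vee$ at the zero of $\lambda$. Hence $\xi=0$.

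It follows that $\dim U_0\leq\dim M_0=\frac12\dim R$. The image of $U$ therefore has dimension at least
\[
r+m-\tfrac12\dim R=r+\tfrac12\dim V''.\qedhere
\]
\end{proof}

For the rest of this section, $D=Q_1\otimes Q_2$ is a division algebra and $\gamma$ is the product of the conjugations.

\begin{lem}\label{lem:scalar}
Suppose $(V'',h'')$ satisfies condition \textup{(a)} of Proposition~\ref{prop:bezout} with $Q=Q_1$. Then $h''\simeq q_D$ for some quadratic form $q$ over $F$.
\end{lem}

\begin{proof}
Let $V_0=\{v\in V''\mid xv=vx\text{ for all }x\in Q_1\}$. This is a right $Q_2$-vector space. Since $Q_1$ is central simple, the $Q_1$-bimodule $V''$ equals $V_0\otimes_FQ_1$. Thus $V''=V_0\otimes_{Q_2}D$. For $v$, $w\in V_0$ and $x\in Q_1$,
\[
h''(v,w)x=h''(v,xw)=h''(\overline xv,w)=h''(v\overline x,w)=x\,h''(v,w).
\]
So $h''(v,w)$ centralizes $Q_1$, and lies in $Q_2$. The restriction of $h''$ to $V_0$ is then a hermitian form for the conjugation of $Q_2$. Such a form has a diagonalization with entries in $F$.
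\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index4}]
Put $j=j(h)$, and choose an odd-degree extension $L/F$ with $i(h_L)=j$. Let $C$ be the conic of $Q_1$. Over $L(C)$, the form $h$ has a totally isotropic submodule of dimension $16j$ over $L(C)$. The algebra $D_{F(C)}$ has index at most~$2$, and $L(C)/F(C)$ has odd degree. By (K3), the anisotropic part of $h_{F(C)}$ stays anisotropic over $L(C)$. Hence $h_{F(C)}$ has a totally isotropic submodule $N$ with $\dim_{F(C)}N\geq16j$.

Proposition~\ref{prop:bezout} and Lemma~\ref{lem:scalar} give a quadratic form $q$ such that
\[
i(h\perp-q_D)\geq j+\tfrac12\dim q.
\]
The anisotropic part $h'$ of $h\perp-q_D$ therefore has rank at most $\rk h-2j$, and $h$ is Witt-equivalent to $h'\perp q_D$.

If $\dim q$ is even, we are done. If it is odd, then $\rk h'$ and $\rk h$ have opposite parities, so $\rk h'\leq\rk h-2j-1$. In that case we move one diagonal entry from $q_D$ to $h'$.
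\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:index4}]
Let $h'$ and $q$ be as in the theorem. If $x$ lies in $Q_1$ or $Q_2$, then $\gamma(x)x=\Nrd(x)$. Hence $\pf c_D$ is hyperbolic for every $c\in G$.

(a) The form $q$ is a sum of scalar multiples of forms $\pf c$. If $G=F^\times$, then $q_D$ is hyperbolic. So $h$ is Witt-equivalent to $h'$, and $i(h)\geq j(h)$. The reverse inequality is clear. If $I^3F=0$, the product of $\pf c$ with the norm form of $Q_1$ is hyperbolic for every $c\in F^\times$. Hence $\Nrd(Q_1^\times)=F^\times$.

(b) For $a$, $a'\in F^\times$, the product of $\pf{a,a'}$ with the norm form of $Q_1$ lies in $I^4F=0$. This product is the trace form of the hermitian form $\pf{a,a'}$ over $Q_1$. That hermitian form is therefore hyperbolic, and so is $\pf{a,a'}_D$. Now $q\equiv\pf c\bmod I^2F$, where $c$ is the discriminant of $q$. Thus $h$ is Witt-equivalent to $h'\perp\pf c_D$, which has rank at most $\rk h-2j(h)+2$.

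(c) The form $\pf c\cdot q_D$ is hyperbolic. So $\pf c\cdot h$ is Witt-equivalent to $\pf c\cdot h'$, which has rank at most $2\rk h-4j(h)$.
\end{proof}

\begin{remark}
The forms $h'$ and $q$ in Theorem~\ref{thm:index4} depend on the choice of $N$. A positive answer to Question~\ref{q:iso} in index~$4$ amounts to the existence of a choice of $h'$ and $q$ for which $q_D$ is hyperbolic. We have not been able to prove this over an arbitrary field.
\end{remark}

\section{Embeddings into totally decomposable involutions}\label{sec:envelope}

The following lemma is a version of the main lemma of \cite{H}. We include the proof because we need to know the field extension explicitly.

\begin{lem}\label{lem:hoffmann}
Let $q$ be an anisotropic quadratic form over a field $E$, and let $\varphi_0$ be an anisotropic Pfister form over $E$ with $\dim\varphi_0\geq\dim q$. Let $t$ be an indeterminate, and put $\varphi=\varphi_0\cdot\pf t$. Then $\varphi$ is anisotropic over the function field of the $E(t)$-variety of isometric embeddings of $q$ into $\varphi$.
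\end{lem}

\begin{proof}
Write $q=\qf{a_1,\dots,a_n}$. The function field in question is the top of a tower $E(t)=E_0\subset\dots\subset E_n$. Over $E_l$ there is a decomposition
\[
\varphi\simeq\qf{a_1,\dots,a_l}\perp\varphi_l',
\]
and $E_{l+1}$ is the function field of the quadric $\psi_l=\varphi'_l\perp\qf{-a_{l+1}}$.

For $l<n$ we have $\dim\varphi'_l>\frac12\dim\varphi$. Since $\varphi$ is hyperbolic over $E(\sqrt t)$, the form $\varphi'_l$ is isotropic over $E_l(\sqrt t)$. By induction, every $E_l(\sqrt t)$ is purely transcendental over $E$. Hence $q$ is anisotropic over every $E_l$.

The form $\varphi$ is anisotropic over $E_0$. Suppose it is anisotropic over $E_l$ and isotropic over $E_{l+1}$. Being a Pfister form, it is then hyperbolic over $E_{l+1}$. The form $\psi_l$ is anisotropic, since otherwise $E_{l+1}/E_l$ would be purely transcendental. The forms $\psi_l$ and $\varphi$ represent a common nonzero value, because both contain $\varphi'_l$. By the subform theorem \cite[Ch.~X, \S4]{Lam}, $\psi_l$ is a subform of $\varphi$ over $E_l$. Cancelling $\varphi'_l$, we see that $\qf{a_1,\dots,a_l}$ represents $-a_{l+1}$ over $E_l$. This contradicts the anisotropy of $q$ over $E_l$.
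\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:envelope}]
Clearly (ii) implies (iii). Assume (iii), and let $h_K$ be a subform of an anisotropic totally decomposable form $\pi$ over an extension $K$. Over $\fSB{D_K}$, the form $\pi$ corresponds to a scalar multiple of a Pfister form, by (K4). This Pfister form is not hyperbolic, by (K1), so it is anisotropic. Therefore $h$ is anisotropic over $\fSB{D_K}$, and hence over $\fSB D$.

Now assume (i). By Merkurjev's theorem \cite{Mnorm}, $D$ is Brauer-equivalent to a product $Q_1\otimes\dots\otimes Q_m$ of quaternion algebras. Let $F_0$ be the purely transcendental extension of $F$ generated by indeterminates $t_1,\dots,t_s$ and by the coordinates of a generic pure quaternion $p_l$ of each $Q_l$. Let $\rho_l$ be the orthogonal involution $x\mapsto p_l\overline xp_l^{-1}$ of $(Q_l)_{F_0}$. There is a hermitian form $\pi_0$ over $(D,\gamma)_{F_0}$ with
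\[
\Ad(\pi_0)\simeq(Q_1,\rho_1)\otimes\dots\otimes(Q_m,\rho_m)\otimes\Ad\bigl(\pf{t_1,\dots,t_s}\bigr).
\]
We take $s$ large enough that $\rk\pi_0\geq\rk h$.

Put $E=\fSB{D_{F_0}}$. By (K4), we may choose the Morita equivalence over $E$ so that $\pi_0$ corresponds to a Pfister form $\varphi_0$. We claim that $\varphi_0$ is anisotropic. Over the composite of $F_0$ with an algebraic closure of $F$, the involution $\ad(\pi_0)$ is adjoint to $\pf{p_1^2,\dots,p_m^2,t_1,\dots,t_s}$. The slots are irreducible polynomials in disjoint sets of variables, so taking successive residues shows that this form is anisotropic. The algebra $D$ is split over that composite, so its composite with $E$ is purely transcendental over it. The claim follows.

Under the same Morita equivalence, $h$ corresponds to a quadratic form $q$ over $E$ with $\dim q\leq\dim\varphi_0$. It is anisotropic by (i), because $E$ is purely transcendental over $\fSB D$.

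Let $t$ be a new indeterminate. The form $\pi=\pf t\cdot\pi_0$ over $F_0(t)$ is totally decomposable. Let $Y$ be the $F_0(t)$-variety of isometric embeddings of $h$ into $\pi$. By Witt's theorem, and since $\rk\pi>\rk h$, it is homogeneous under the connected group $\mathrm O^+(\pi)$. In particular it is geometrically integral. Let $K$ be its function field. Then $h_K$ is a subform of $\pi_K$.

Over $E(t)$, the variety $Y$ becomes the variety of isometric embeddings of $q$ into $\varphi_0\cdot\pf t$. By Lemma~\ref{lem:hoffmann}, $\pi$ is anisotropic over $E(t)(Y)$. It is therefore anisotropic over the subfield $K$.

It remains to show that $K/F$ is unirational. The field $F_0(\sqrt t)$ is purely transcendental over $F$. Over this field, $\pi$ is hyperbolic of rank at least $2\rk h$, so it contains $h\perp-h$. Thus $Y$ has a point over $F_0(\sqrt t)$, and is dominated there by $\mathrm O^+(\pi)$. Connected reductive groups are unirational \cite[18.2]{Borel}, so $K$ is unirational over $F$.
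\end{proof}

\begin{remark}
The field $K$ and the form $\pi$ can be constructed for any $h$, and $K/F$ is always unirational. The proof shows that $h$ is isotropic over $\fSB D$ if and only if $\pi_K$ is isotropic. By (K1) and (K4), this happens exactly when $\pi_K$ is hyperbolic. So isotropy after generic splitting is equivalent to the hyperbolicity of one explicit form, over a field where $D$ is still a division algebra.
\end{remark}

\section{Curves over higher local fields}\label{sec:curves}

Residue forms can be of another type than the form one starts with, so we now allow involutions of either kind. An \emph{algebra with involution over $k$} is a central simple algebra with an involution whose field of symmetric central elements is $k$.

Say that $k$ has \emph{property} (S) if every anisotropic algebra with involution of $2$-power index over $k$ stays anisotropic over all odd-degree extensions of $k$. The underlying division algebra stays division over such extensions. So if (S) holds, an odd-degree extension does not change the largest reduced dimension of an isotropic right ideal.

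Property (S) passes to filtered unions of fields, since a counterexample is defined over one of the fields. It holds for $k$ if all finite extensions of $k$ have trivial Brauer group, by Springer's theorem applied to quadratic forms and to trace forms of hermitian forms.

\begin{lem}\label{lem:complete}
Let $E$ be a complete discretely valued field whose residue field $k$ has characteristic different from~$2$. If every finite extension of $k$ has property \textup{(S)}, then so does $E$.
\end{lem}

\begin{proof}
Let $h$ be an anisotropic hermitian form over a division algebra with involution $(D,\gamma)$ of $2$-power degree over $E$. Every anisotropic algebra with involution is adjoint to such a form, for a suitable $\gamma$. Let $E'/E$ be an extension of odd degree, with residue field $k'$, and put $D'=D\otimes_EE'$.

The valuation $v$ extends to the division algebras $D$ and $D'$. Denote their value groups by $\Gamma$, $\Gamma'$ and their residue algebras by $\widetilde D$, $\widetilde D'$. Since $[\widetilde D:k]$ is a power of~$2$ and $[k':k]$ is odd, $\widetilde D\otimes_kk'$ is a division algebra. It embeds in $\widetilde D'$. The index $(\Gamma':\Gamma)$ is divisible by the ramification index of $E'/E$, because that of $D/E$ is a power of~$2$. Comparing degrees, we obtain
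\[
\widetilde D'=\widetilde D\otimes_kk'\qquad\text{and}\qquad(\Gamma':\Gamma)\text{ is odd}.
\]

Diagonalize $h$ and rescale the basis vectors. We get $h=h_1\perp h_2$, where all the entries of $h_l$ have the same value, and the two values are distinct modulo $2\Gamma$. One of the two forms may be zero. If $a_l$ is an entry of $h_l$, then $a_l^{-1}h_l$ is a diagonal form with unit entries, hermitian for the involution $\Int(a_l^{-1})\circ\gamma$. Its residue form over $\widetilde D$ is anisotropic, by Hensel's lemma for hermitian forms \cite{Lar}.

The residue involution is an involution over an extension $k_l/k$ of $2$-power degree, and $k_l\otimes_kk'$ is an odd-degree field extension of $k_l$. By hypothesis, the residue form stays anisotropic over $\widetilde D'$. Consequently, for every nonzero vector $x=(x_1,x_2,\dots)$ with coordinates in $D'$,
\[
v\bigl(h_l(x,x)\bigr)=v(a_l)+2\min_\nu v(x_\nu).
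\]
As $(\Gamma':\Gamma)$ is odd, $v(a_1)$ and $v(a_2)$ are still distinct modulo $2\Gamma'$. Hence $h_1\perp h_2$ is anisotropic over $E'$.
\end{proof}

We need the following case of the theorem of Gille and Parimala \cite{GP}. Let $F$ be the function field of a smooth projective geometrically integral curve over a complete discretely valued field of residue characteristic~$0$. Let $X$ be a twisted flag variety of a connected reductive $F$-group. If $X$ has a point over the completion $F_v$ for every discrete valuation $v$ of $F$, then $X$ has a point over $F$.

\begin{prop}\label{prop:step}
Let $K$ be a complete discretely valued field with residue field $k$ of characteristic~$0$. If every extension of $k$ of transcendence degree at most~$1$ has property \textup{(S)}, then so does every extension of $K$ of transcendence degree at most~$1$.
\end{prop}

\begin{proof}
It suffices to treat finitely generated extensions $F/K$. Finite extensions are covered by Lemma~\ref{lem:complete}. So let $F$ be the function field of a smooth projective geometrically integral curve over a finite extension $K'$ of $K$.

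Let $v$ be a discrete valuation of $F$. Since $K'$ is complete, the restriction of $v$ to $K'$ is either trivial or equivalent to the given valuation. In the first case the residue field of $v$ is finite over $K'$. In the second it has transcendence degree at most~$1$ over $k$. In both cases, its finite extensions have property (S). By Lemma~\ref{lem:complete}, so does $F_v$.

Let $h$ be a hermitian form over a division algebra with involution of $2$-power degree $d$ over $F$. Suppose $h_L$ is isotropic for some odd-degree extension $L/F$. We must show that $h$ is isotropic. If $d=1$, this follows from Springer's theorem. If $\rk h\leq2$, then $h_L$ is hyperbolic, and so is $h$ by \cite{BL}. We may thus assume $d\geq2$ and $\rk h\geq3$.

The isotropic right ideals of reduced dimension $d$ in $\Ad(h)$ form a twisted flag variety $X$, under the connected component of the isometry group of $h$. We have $X(L)\neq\emptyset$. Fix a discrete valuation $v$ of $F$.

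Suppose first that the involution is unitary and its center splits over $F_v$. Then $X_{F_v}$ is a variety of flags of right ideals of reduced dimensions $d$ and $d(\rk h-1)$, in an algebra whose index divides $d$. It has a rational point.

Otherwise, choose an extension $w$ of $v$ to $L$ such that $[L_w:F_v]$ is odd. Then $X(L_w)\neq\emptyset$. Since $F_v$ has property (S), $\Ad(h)_{F_v}$ has an isotropic right ideal of reduced dimension at least $d$. Its Schur index divides $d$, so this ideal contains one of reduced dimension exactly $d$.

Thus $X(F_v)\neq\emptyset$ for every $v$. By the theorem of Gille and Parimala, $X(F)\neq\emptyset$, and $h$ is isotropic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
By Tsen's theorem, extensions of $k_0$ of transcendence degree at most~$1$ have trivial Brauer group. Hence they have property (S). Applying Proposition~\ref{prop:step} $n$ times shows that $F$ has property (S). An algebra with orthogonal involution has $2$-power index, so the last assertion follows from (K2).
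\end{proof}

\end{document}
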